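\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,mathtools}
\usepackage[text={440pt,575pt},headheight=9pt,centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\des}{\operatorname{des}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\cox}[1]{\mathtt{#1}}

\begin{document}
\title[An elementary proof of the CLT for two-sided descents]{An elementary proof of the central limit theorem for two-sided descents in Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

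\begin{abstract}
For a uniformly random element $w$ of a finite Coxeter group, $\des(w)+\des(w^{-1})$ is asymptotically normal exactly when its variance tends to infinity. We give a short proof of this theorem of Br\"uck--R\"ottger and F\'eray. Shuffling the positions and the values of a signed permutation inside short blocks shows that the statistic is close to a sum of independent bounded random variables, to which the classical central limit theorem applies. The known limit theorems for types $\cox{A}$, $\cox{B}$ and $\cox{D}$ are not used; they follow as special cases.

\smallskip
\noindent\textbf{Keywords.} Two-sided descents, Finite Coxeter groups, Asymptotic normality, Coupling
\end{abstract}

\maketitle

\section{Introduction}
The most direct explanation for a central limit theorem (CLT) in combinatorics is that the statistic at hand is nearly a sum of many small independent terms. This article gives such an explanation for the two-sided descent statistic on finite Coxeter groups.

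A permutation $\pi\in\Sym(n)$ has a descent at $i$ if $\pi(i)>\pi(i+1)$. More generally, every element $w$ of a finite Coxeter group $W$ has a number of descents $\des(w)$, see Section~\ref{s:prelim}. Put $t(w)\coloneqq\des(w)+\des(w^{-1})$ and let $T_W$ be the value of $t$ at a uniformly random element of $W$. Kahle and Stump \cite[Problem 6.10]{KS} asked for which sequences of groups $T_W$ is asymptotically normal. We give a new proof of the following answer.

\begin{theorem}[Br\"uck--R\"ottger \cite{BR}, F\'eray \cite{Feray}]\label{t:intro}
For any sequence $(W_n)_n$ of non-trivial finite Coxeter groups, the following conditions on $T_n\coloneqq T_{W_n}$ are equivalent:
\begin{enumerate}
\item $(T_n)_n$ satisfies the CLT;
\item $\VV(T_n)\to\infty$.
\end{enumerate}
\end{theorem}

Br\"uck and R\"ottger proved this for sequences of growing rank that they call well-behaved, and F\'eray removed that hypothesis. We do not need it either. Their reformulation of (2) in terms of irreducible components is included in Theorem~\ref{t:main}.

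The earlier proofs have two stages. The first is the CLT for each of the families $\cox{A}_n$, $\cox{B}_n$ and $\cox{D}_n$. In type $\cox{A}$, it was obtained by Vatutin \cite{Vatutin} from generating functions, by Chatterjee--Diaconis \cite{CD} from Chatterjee's normal approximation theorem for interaction graphs \cite{Chatterjee}, by \"Ozdemir \cite{Ozdemir} from martingales and by He \cite{He} from Stein's method with a size-bias coupling. R\"ottger \cite{Rottger} extended the argument of \cite{CD} to types $\cox{B}$ and $\cox{D}$. The second stage takes these results as input and passes to products. For this, Br\"uck--R\"ottger use fourth moments of $T_W$, while F\'eray uses characteristic functions and an inequality of Mallows \cite{Mallows} for the second Wasserstein distance. Sun \cite{Sun} goes through the same two stages for Mallows distributed elements.

We replace both stages by one coupling. In types $\cox{A}$, $\cox{B}$ and $\cox{D}$, cut $\{1,\dots,n\}$ into blocks of length $k$ and write a uniform group element as $uwv$, where $w$ is uniform and $u$ and $v$ independently shuffle every block. Up to a small error, $v$ decides the descents of $uwv$ and $u$ decides those of its inverse, one block at a time. So $T_W$ is close to a sum of independent bounded random variables. This property passes to products because variances add, and it is trivial in bounded rank. Apart from standard facts on Coxeter groups, the proof therefore needs only the CLT for independent bounded summands and Slutsky's theorem. It does not recover the rates of order $n^{-1/2}$ that Stein's method gives for the three families.

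Several ingredients have precedents. Cutting a dependent sum into blocks and discarding the terms between them goes back to Bernstein \cite{Bernstein}, see also \cite{HR}. He \cite[Section 2.2]{He} and Sun \cite[Section 3.2]{Sun} use multiplication by parabolic subgroups to show that one window of $w$ and one window of $w^{-1}$ have independent patterns when they share at most one point. This is the closest relative of our coupling, which treats all blocks at once. Separating the components by rank, and using only boundedness for the small ones, is F\'eray's idea \cite{Feray}. The implication $(1)\Rightarrow(2)$ is the usual integrality argument, as in \cite[Proposition 6.15]{KS}.

\subsection*{Structure of article}
Section~\ref{s:prelim} fixes notation and lists the textbook facts that we use. Section~\ref{s:approx} approximates $T_W$ by an independent sum. Section~\ref{s:main} deduces the theorem.

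\section{Preliminaries}\label{s:prelim}

\subsection{Central limit theorems}
We write $\sd(X)\coloneqq\sqrt{\VV(X)}$. The triangle inequality in $L^2$ gives $\sd(X+X')\le\sd(X)+\sd(X')$, whatever the dependence between $X$ and $X'$. A sequence $(X_n)_n$ \emph{satisfies the CLT} if $(X_n-\EE(X_n))/\sd(X_n)$ converges in distribution to $N(0,1)$. We use the following case of Lindeberg's theorem.

\begin{theorem}[{Lindeberg; see \cite[Theorem 27.2]{Billingsley}}]\label{t:lindeberg}
For each $n$, let $Y_n$ be a sum of finitely many independent random variables with values in $[0,K_n]$. If $\sd(Y_n)>0$ and $K_n/\sd(Y_n)\to0$, then $(Y_n)_n$ satisfies the CLT.
\end{theorem}

\subsection{Coxeter groups}
Our reference is \cite{BB}. A finite Coxeter group $W$ comes with a set $S$ of simple reflections, and its rank is $\rk(W)=|S|$. It is the direct product of its irreducible components. By the classification \cite[Appendix A1]{BB}, each component is of type $\cox{A}$, $\cox{B}$ or $\cox{D}$, or is a dihedral group $\cox{I}_2(m)$ of rank $2$ and order $2m$, or is one of finitely many exceptional groups, all of rank at most $8$.

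The group $\cox{B}_n$ consists of the bijections $w$ of $\{\pm1,\dots,\pm n\}$ with $w(-i)=-w(i)$, composed from right to left. We call $w(1),\dots,w(n)$ the \emph{entries} of $w$. The elements with an even number of negative entries form $\cox{D}_n$, and those with none form $\cox{A}_{n-1}=\Sym(n)$.

All three groups contain $\Sym(n)$. If $w$ is uniform in one of them, then so is $w\pi$ for every $\pi\in\Sym(n)$. Hence the relative order of the entries of $w$ is uniform, and $(|w(1)|,\dots,|w(n)|)$ is a uniform permutation of $\{1,\dots,n\}$.

\subsection{Coxeter statistics}
Let $l$ be the word length with respect to $S$; it satisfies $l(ws)=l(w)\pm1$ for $s\in S$. One calls $s$ a \emph{descent} of $w$ if $l(ws)<l(w)$, and $\des(w)$ is the number of descents. Thus $0\le t(w)\le2\rk(W)$. Only the identity has $t(w)=0$, so $\VV(T_W)>0$ if $W$ is non-trivial. Length, and therefore $t$, is additive over direct factors. Consequently, $T_W$ is a sum of independent copies of the variables $T_{W'}$, one for each irreducible component $W'$ of $W$.

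The simple reflections of $\cox{A}_{n-1}$ are the adjacent transpositions $s_1,\dots,s_{n-1}$. The groups $\cox{B}_n$ and $\cox{D}_n$ each have one further simple reflection $s_0$. In all three groups and for $1\le i<n$, the reflection $s_i$ is a descent of $w$ if and only if $w(i)>w(i+1)$ \cite[Propositions 1.5.3, 8.1.2 and 8.2.2]{BB}.

For a uniform permutation of $k\ge2$ letters, each descent indicator has variance $\frac14$, two neighbouring ones have covariance $\frac16-\frac14=-\frac1{12}$, and all other pairs are independent. So its number of descents has variance
\begin{equation}\label{eq:euler}
\frac{k-1}{4}-\frac{2(k-2)}{12}=\frac{k+1}{12}.
\end{equation}

\section{Approximation of \texorpdfstring{$T$}{T} by independent sums}\label{s:approx}
In this section we prove the following statement, in which $\stackrel{d}{=}$ denotes equality in distribution.

\begin{theorem}\label{t:approx}
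For every finite Coxeter group $W$ and every integer $k\ge2$, one can write $T_W\stackrel{d}{=}Y+R$, where $Y$ is a sum of finitely many independent random variables with values in $[0,2k^3]$ and
\[\VV(R)\le\frac{96}{k}\,\VV(Y).\]
\end{theorem}

The remainder $R$ need not be independent of $Y$.

\subsection{Shuffling inside blocks}
In this subsection and the next, let $k\ge2$ and let $W$ be one of $\cox{A}_{n-1}$, $\cox{B}_n$, $\cox{D}_n$ with $n\ge k^3$. Cut $\{1,\dots,n\}$ into the \emph{blocks} $\{1,\dots,k\},\{k+1,\dots,2k\},\dots$, the last of which may be shorter. Let $H\le\Sym(n)\le W$ be the group of permutations that map each block to itself. We count the descents inside a block $J$, and inside all blocks, by
\[d_J(w)\coloneqq\bigl|\{i : i,i+1\in J,\ w(i)>w(i+1)\}\bigr|\qquad\text{and}\qquad d(w)\coloneqq\sum_J d_J(w).\]
Multiplying by a random element of $H$ on the right resamples these descents completely, while multiplying on the left hardly affects them. The next two lemmas make this precise.

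\begin{example}
Let $k=2$ and $w=3\,1\mid5\,6\mid2\,7\mid4\,8\in\Sym(8)$. Right multiplication by $H$ can reverse the two entries of any block. Left multiplication exchanges values within $\{1,2\}$, $\{3,4\}$, $\{5,6\}$ and $\{7,8\}$, so the only neighbouring entries whose order it can change are $5$ and $6$.
\end{example}

\begin{lemma}\label{l:right}
Fix $w\in W$ and let $v$ be uniform in $H$. Then the variables $d_J(wv)$ are independent, and $d_J(wv)$ is distributed as the number of descents of a uniform permutation of $|J|$ letters.
\end{lemma}
\begin{proof}
The restrictions of $v$ to the blocks are independent uniform permutations. The entries of $wv$ in the block $J$ are the distinct numbers $w(i)$, $i\in J$, rearranged by $v|_J$.
\end{proof}

\begin{lemma}\label{l:left}
If $(u,w)$ is uniform in $H\times W$, then $\sd\bigl(\des(uw)-d(w)\bigr)\le2\sqrt{n/k}$.
\end{lemma}
\begin{proof}
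The difference $\des(uw)-d(uw)$ counts the descents of the uniform element $uw$ among $s_k,s_{2k},\dots$ and, in types $\cox{B}$ and $\cox{D}$, at $s_0$. The descents $s_k,s_{2k},\dots$ compare disjoint pairs of entries, so they are independent events of probability $\frac12$, and there are at most $n/k$ of them. The indicator of a descent at $s_0$ has standard deviation at most $\frac12$. Hence
\begin{equation}\label{eq:boundary}
\sd\bigl(\des(uw)-d(uw)\bigr)\le\tfrac12\sqrt{n/k}+\tfrac12 .
\end{equation}

For $1\le i<n$, let $E_i$ be the event that $|w(i)|$ and $|w(i+1)|$ lie in the same block, and let $N$ be the number of these events that occur. For every block $J$, the map $u$ preserves the intervals $J$ and $-J$. So it keeps the order of $w(i)$ and $w(i+1)$ unless $E_i$ occurs, and therefore $|d(uw)-d(w)|\le N$.

Condition on $|w(j)|$ and on the absolute values of at most two earlier entries. Then $|w(j+1)|$ is uniform among at least $n-3$ remaining numbers, of which at most $k-1$ lie in the block of $|w(j)|$. The conditional probability of $E_j$ is thus at most $\frac{k-1}{n-3}$, which is at most $\frac kn$ because $n\ge3k$. It follows that $\PP(E_j)\le k/n$, and that $\PP(E_i\cap E_j)\le(k/n)^2$ for $i<j$. Summing gives $\EE(N^2)\le k+k^2$, so
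\begin{equation}\label{eq:collision}
\sd\bigl(d(uw)-d(w)\bigr)\le\sqrt{\EE(N^2)}\le k+\tfrac12 .
\end{equation}
Now add \eqref{eq:boundary} and \eqref{eq:collision} and use $k+1\le\frac32k\le\frac32\sqrt{n/k}$.
\end{proof}

\subsection{Approximation for types \texorpdfstring{$\cox{A}$, $\cox{B}$ and $\cox{D}$}{A, B and D}}

\begin{proposition}\label{p:classical}
Let $k\ge2$ and $n\ge k^3$, and let $W$ be $\cox{A}_{n-1}$, $\cox{B}_n$ or $\cox{D}_n$. Then $T_W\stackrel{d}{=}Y+R$, where $Y$ is a sum of finitely many independent random variables with values in $[0,k]$ and
\[\frac n6\le\VV(Y)\le\frac n3,\qquad\VV(R)\le\frac{16n}{k}.\]
\end{proposition}
\begin{proof}
Let $u,v\in H$ and $w\in W$ be independent and uniform. Then $uwv$ is uniform in $W$, and $t(uwv)=Y+R$ with
\begin{align*}
Y&\coloneqq d(wv)+d(w^{-1}u^{-1}),\\
R&\coloneqq\bigl[\des(uwv)-d(wv)\bigr]+\bigl[\des(v^{-1}w^{-1}u^{-1})-d(w^{-1}u^{-1})\bigr].
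\end{align*}
Each of the pairs $(u,wv)$ and $(v^{-1},w^{-1}u^{-1})$ is uniform in $H\times W$. So Lemma~\ref{l:left} applies to both brackets, and $\sd(R)\le4\sqrt{n/k}$.

The variable $Y$ is the sum of all $d_J(wv)$ and all $d_J(w^{-1}u^{-1})$. Given $w$, the elements $v$ and $u^{-1}$ are independent and uniform in $H$. By Lemma~\ref{l:right}, the conditional joint law of the summands is therefore a product measure that does not depend on $w$. Hence it is also their unconditional law, and the summands are independent.

By \eqref{eq:euler}, a block $J$ contributes $(|J|+1)/6\le|J|/3$ to $\VV(Y)$, or $0$ if $|J|=1$. Thus $\VV(Y)\le n/3$. There are $q\coloneqq\lfloor n/k\rfloor\ge k$ blocks of length $k$, so $6\VV(Y)\ge q(k+1)\ge qk+k>n$.
\end{proof}

\subsection{Proof of \texorpdfstring{Theorem~\ref{t:approx}}{Theorem 3.1}}
\begin{proof}[Proof of Theorem~\ref{t:approx}]
Suppose first that $W$ is irreducible. If $\rk(W)\le k^3$, then $0\le T_W\le2k^3$, and we take $Y=T_W$, as a single summand, and $R=0$. If $\rk(W)>k^3\ge8$, then $W$ is $\cox{A}_{n-1}$, $\cox{B}_n$ or $\cox{D}_n$ with $n\ge k^3$, and Proposition~\ref{p:classical} gives $\VV(R)\le16n/k\le96\,\VV(Y)/k$.

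For general $W$, take such a pair $(Y_j,R_j)$ for each irreducible component, independently of the other pairs. Then $Y\coloneqq\sum_jY_j$ and $R\coloneqq\sum_jR_j$ have the required properties, because $\VV(Y)=\sum_j\VV(Y_j)$ and $\VV(R)=\sum_j\VV(R_j)$.
\end{proof}

\section{Proof of the main theorem}\label{s:main}

\begin{proof}[Proof of Theorem~\ref{t:intro}]
Write $\sigma_n\coloneqq\sd(T_n)$.

\smallskip\noindent
``$(2)\Rightarrow(1)$'': Let $k_n\coloneqq\lfloor\sigma_n^{1/4}\rfloor$, which tends to infinity. For large $n$, Theorem~\ref{t:approx} with $k=k_n$ gives $T_n\stackrel{d}{=}Y_n+R_n$. Setting $\tau_n\coloneqq\sd(Y_n)$, we have
\[|\sigma_n-\tau_n|\le\sd(R_n)\le\sqrt{96/k_n}\;\tau_n .\]
Hence $\tau_n>0$, $\tau_n/\sigma_n\to1$ and $\sd(R_n)/\sigma_n\to0$. The summands of $Y_n$ lie in $[0,2k_n^3]$, and $2k_n^3/\tau_n\le2\sigma_n^{3/4}/\tau_n\to0$. So $(Y_n)_n$ satisfies the CLT by Theorem~\ref{t:lindeberg}. In
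\[\frac{T_n-\EE(T_n)}{\sigma_n}\stackrel{d}{=}\frac{\tau_n}{\sigma_n}\cdot\frac{Y_n-\EE(Y_n)}{\tau_n}+\frac{R_n-\EE(R_n)}{\sigma_n},\]
the last term tends to $0$ in $L^2$. By Slutsky's theorem, $(T_n)_n$ satisfies the CLT.

\smallskip\noindent
``$(1)\Rightarrow(2)$'': A simple reflection $s$ is a descent of exactly one of $w$ and $ws$. So $\EE(T_n)=\rk(W_n)$, and $T_n-\EE(T_n)$ is an integer. If $\sigma_n\le M$ along a subsequence, then along it $(T_n-\EE(T_n))/\sigma_n$ never lies in the open interval $(0,1/M)$. As this interval has positive Gaussian measure, the CLT fails.
\end{proof}

It remains to express the condition on the variance through the irreducible components. Exact variances were computed by Kahle--Stump \cite[Corollary 5.2]{KS}, but only their order is needed, and it can be read off from Proposition~\ref{p:classical}.

\begin{lemma}\label{l:variance}
We have $\VV(T_{\cox{I}_2(m)})=4/m$. There are constants $c,C>0$ such that every finite irreducible Coxeter group $W$ of rank different from $2$ satisfies $c\rk(W)\le\VV(T_W)\le C\rk(W)$.
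\end{lemma}
\begin{proof}
On $\cox{I}_2(m)$, the statistic $t$ equals $0$ at the identity, $4$ at the longest element and $2$ at the other $2m-2$ elements. This gives the first claim. For $\cox{A}_{n-1}$, $\cox{B}_n$ and $\cox{D}_n$ with $n\ge10^6$, Proposition~\ref{p:classical} with $k=100$ yields
\[\Bigl(\tfrac1{\sqrt6}-\tfrac25\Bigr)\sqrt n\le\sd(T_W)\le\Bigl(\tfrac1{\sqrt3}+\tfrac25\Bigr)\sqrt n,\]
and $\frac1{\sqrt6}>\frac25$. Only finitely many irreducible groups of rank different from $2$ remain, and each has $\VV(T_W)>0$.
\end{proof}

This gives the three-part form of the theorem in \cite[Section 6]{BR}, again without a well-behavedness hypothesis.

\begin{theorem}\label{t:main}
Let $W_n=G_n\times\prod_{i=1}^{l_n}\cox{I}_2(m_{n,i})$ be non-trivial finite Coxeter groups, where $m_{n,i}\ge3$ and $G_n$ has no irreducible component of rank $2$. The following conditions on $T_n\coloneqq T_{W_n}$ are equivalent:
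\begin{enumerate}
\item $(T_n)_n$ satisfies the CLT;
\item $\VV(T_n)\to\infty$;
\item $\rk(G_n)+\sum_{i=1}^{l_n}1/m_{n,i}\to\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
The equivalence of (1) and (2) is Theorem~\ref{t:intro}. Summing Lemma~\ref{l:variance} over the components of $W_n$ shows that the ratio of the quantities in (2) and (3) lies between $\min(c,4)$ and $\max(C,4)$.
\end{proof}

\end{document}
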